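\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\val}[1]{\langle #1\rangle}

\title{A short proof of the Cobham theorem for scalar multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hieronymi, Manthe and Schulz proved that if two quadratic numbers $\alpha,\beta$ generate different fields, then the only sets definable in both $(\R,{<},+,\Z,x\mapsto\alpha x)$ and $(\R,{<},+,\Z,x\mapsto\beta x)$ are those definable in $(\R,{<},+,\Z)$. We give a short proof of this theorem and of its companion for bounded sets recognizable in two Pisot bases. We rely only on B\"uchi's theorems on $\omega$-regular languages, Pell's equation and Kronecker's approximation theorem.
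\end{abstract}

\maketitle

\section{Introduction}

\noindent For a real number $\alpha$, write $\mathcal R_\alpha$ for the structure $(\R,{<},+,\Z,x\mapsto\alpha x)$. Hieronymi \cite{H1,H2} showed that its theory is decidable when $\alpha$ is quadratic, by representing its definable sets by finite automata. It is then natural to compare two such structures, just as Cobham \cite{Cobham} and Sem\"enov \cite{Semenov} compared two integer bases. Hieronymi, Manthe and Schulz \cite{HMS} did so in the following theorem. Here and below, definitions do not use parameters.

\begin{thmA}
Suppose that $\alpha,\beta>0$ have degree at most two over $\Q$ and that $\Q(\alpha)\ne\Q(\beta)$. If $\mathcal R_\alpha$ and $\mathcal R_\beta$ both define a set $X\subseteq\R^d$, then so does $(\R,{<},+,\Z)$.
\end{thmA}

\noindent Their second theorem concerns recognizability in a real base, in the sense of Charlier, Leroy and Rigo \cite{CLR}. For integer bases, results of this kind are due to Boigelot, Brusten, Bruy\`ere and Leroux \cite{BBB,BBL}. We state it in a slightly stronger form than \cite{HMS}, allowing $\beta$ to be an integer.

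\begin{thmB}
Suppose that $\alpha,\beta$ are Pisot numbers, $\alpha$ is irrational, and $\Q(\alpha)\cap\Q(\beta)=\Q$. Then $(\R,{<},+,1)$ defines every subset of $[0,1]^d$ that is $\alpha$-recognizable and $\beta$-recognizable.
\end{thmB}

\noindent The proof in \cite{HMS}, the only one we know of, has three parts. The first translates between definability, Ostrowski representations and expansions in a Pisot base, using automata for addition \cite{H1} and normalization \cite{Frougny}. The second treats bounded sets, using a definability criterion of B\`es and Choffrut \cite{BC} and a study of multiplicative and additive symmetries modelled on \cite{BBB,BBL}. The third treats subsets of $\N^d$, by indicating how to adapt B\`es' proof of the Cobham--Sem\"enov theorem for linear numeration systems \cite{Bes}. We replace all three parts and assume none of these results.

\medskip
\noindent The main simplification is in the bounded case. A set of reals described by an automaton in base $\gamma$ either lies in $\Q(\gamma)$ or contains a Cantor set, finitely many copies of which add up to an interval. With two bases, the first alternative forces bounded countable sets to be finite. The local periods of a set are infinite in number, so they fall under the second alternative, and this settles dimension one. It follows that first-order properties need only be checked at rational points. Near such a point the set is a cone, and induction on the dimension gives Theorem~B.

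\medskip
\noindent To pass from $\mathcal R_\alpha$ to automata, we take as base a unit $\gamma$ of norm one and allow all representations with bounded digits. The integers are then exactly the values of the symmetric digit sequences, and no continued fractions or normal forms are needed. For subsets of $\Z^d$, we adapt Krebs' proof of Cobham's theorem \cite{Krebs} to produce local periods, and finish with the induction behind Muchnik's criterion \cite{Muchnik,BHMV}, which we include. Krebs anticipated an extension of his method to higher dimensions, and Burnett \cite{Burnett} has combined the same two methods for bases given by integer matrices.

\medskip
\noindent Several other ingredients are borrowed. We keep from \cite{HMS} the parallel reading of integer and fractional digits and, following \cite{BBB,HMS}, the separation into a bounded and a discrete problem. Lemma~\ref{zero} is essentially due to Frougny \cite{Frougny}, and Proposition~\ref{closure} is a variant of a result in \cite{CLR}. Pumping zeros to obtain invariance under scaling comes from \cite{BBB}. Cones play a similar role in \cite{BBL,BC}, and describing polyhedra as sets that are locally cones is classical \cite{RS}. The dichotomy above refines a step in \cite[Section 5.3]{HMS}; see \cite{BBG} for related results in integer bases.

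\section{Preliminaries}

\noindent We write $|x|$ for the maximum norm on $\R^d$, $B(x,r)$ for the closed cube of radius $r$ around $x$, and $\ell(u)$ for the length of a word $u$. A set is \textbf{semilinear} if it is a Boolean combination of half-spaces $\{x: a\cdot x\le b\}$ with $a$ and $b$ rational. Such a set is definable in $(\R,{<},+,1)$. A set $X\subseteq\R^d$ has \textbf{period $v$ on $D$} if
\[
y\in X\iff y+v\in X\qquad\text{for all }y\in D.
\]
It is \textbf{$\lambda$-homogeneous on $B(x,r)$} if
\[
x+y\in X\iff x+\lambda y\in X\qquad\text{whenever }|y|\le r.
\]

\subsection{$\omega$-regular languages}
A set of infinite words over a finite alphabet is \textbf{$\omega$-regular} if it is the language of a B\"uchi automaton.

\begin{fact}[B\"uchi \cite{Buchi}; see \cite{PP}]\label{buchi}
\leavevmode
\begin{enumerate}
\item Boolean combinations of $\omega$-regular languages are $\omega$-regular, and so are their images and preimages under letter-to-letter maps.
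\item Each $\omega$-regular language is a finite union of languages $UV^\omega$, where $U$ is a set of finite words and $V$ is a set of nonempty finite words.
\end{enumerate}
\end{fact}

\noindent An $\omega$-regular language $L$ has only finitely many \textbf{quotients} $\{w: uw\in L\}$, because the quotient is determined by the set of states that an automaton for $L$ can reach on the finite word $u$.

\subsection{Pisot numbers}
An algebraic integer $\gamma>1$ is a \textbf{Pisot number} if its other conjugates lie in the open unit disc. If $\gamma$ is irrational, then so is $\gamma^k$ for every $k\ge1$, since it has a conjugate different from itself. The next two facts are classical; see \cite{HW}.

\begin{fact}\label{pell}
Every real quadratic field has the form $\Q(\gamma)$ with $\gamma>1$ and $\gamma+\gamma^{-1}\in\Z$.
\end{fact}

\noindent For $\Q(\sqrt D)$, one takes $\gamma=x+y\sqrt D$, where $x,y$ are positive integers solving Pell's equation $x^2-Dy^2=1$. The conjugate of $\gamma$ is $\gamma^{-1}$, so $\gamma$ is a Pisot number.

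\begin{fact}[Kronecker]\label{kronecker}
Let $\gamma,\delta>1$ with $\log\gamma/\log\delta\notin\Q$, and let $\lambda>0$. Then $\delta^n/\gamma^m\to\lambda$ along some sequence of pairs of integers with $m,n\to\infty$.
\end{fact}

\noindent For any $\gamma>1$, each $x\ge0$ has a \textbf{greedy expansion} $x=\sum_{i\le N}x_i\gamma^i$, with integer digits $0\le x_i\le\gamma$ such that $\sum_{i<j}x_i\gamma^i<\gamma^j$ for all $j$. We expand a negative number by changing signs, and a vector coordinate by coordinate. A set $X\subseteq[0,1]^d$ is \textbf{$\gamma$-recognizable} if the words $x_0x_{-1}x_{-2}\cdots$, for $x\in X$, form an $\omega$-regular language. This is the definition of \cite{CLR,HMS}, with the radix point omitted.

\section{Regularity and definability}

\noindent Fix a Pisot number $\gamma$. For $M\in\N$ let $\Sigma_M=\{-M,\dots,M\}$, and let $\W_M$ consist of the sequences $(w_i)_{i\in\Z}$ over $\Sigma_M$ with $w_i=0$ for all large $i$. We regard $w\in\W_M^d$ as a sequence over $\Sigma_M^d$. Its \textbf{value} is $[w]=\sum_i w_i\gamma^i\in\R^d$, and its \textbf{code} is the infinite word
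\[
(w_0,w_0)(w_1,w_{-1})(w_2,w_{-2})\cdots.
\]
If $M\ge\gamma$, then every point of $\R^d$ is the value of an element of $\W_M^d$.

\begin{defn}
A set $R\subseteq\W_M^d$ is \textbf{regular} if the codes of its elements form an $\omega$-regular language. A set $X\subseteq\R^d$ is \textbf{$\gamma$-regular} if it is the set of values of a regular set.
\end{defn}

\noindent In particular, $\gamma$-recognizable subsets of $[0,1]^d$ are $\gamma$-regular. The set $\W_M^d$ is regular, and by Fact~\ref{buchi} regular sets are closed under Boolean operations, products, projections and permutations of coordinates. Requiring a fixed relation among $w_i,\dots,w_{i+k}$ for all $i\in\Z$ defines a regular set, since an automaton can remember the last $k$ letters of the code. The \textbf{symmetric} sequences, those with $w_i=w_{-i}$ for all $i$, also form a regular set.

\begin{lem}\label{zero}
For every $M$, the set $\{w\in\W_M:[w]=0\}$ is regular.
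\end{lem}

\begin{proof}
Identify $w$ with the formal Laurent series $\sum_iw_iz^i$ in $z^{-1}$, and let $P$ be the minimal polynomial of $\gamma$. As $P$ is monic, $w/P$ has integer coefficients. The coefficient of $z^i$ in $w/(z-\theta)$ is
\[
\sum_{j>i}w_j\theta^{j-i-1}.
\]
If $[w]=0$ and $\theta=\gamma$, this equals $-\sum_{j\le i}w_j\gamma^{j-i-1}$, which has absolute value at most $M/(\gamma-1)$. By the same formula, division by $z-\theta$ with $|\theta|<1$ multiplies a bound on the coefficients of a series by at most $1/(1-|\theta|)$. Hence there is $N\ge M$, independent of $w$, such that $[w]=0$ implies $w/P\in\W_N$. Conversely, if $w=Pc$ with $c\in\W_N$, then $[w]=P(\gamma)[c]=0$. So our set is a projection of the regular set $\{(w,c)\in\W_M\times\W_N:w=Pc\}$.
\end{proof}

\begin{prop}\label{closure}
\leavevmode
\begin{enumerate}
\item If $X\subseteq\R^d$ is $\gamma$-regular, then $\{w\in\W_M^d:[w]\in X\}$ is regular for every $M$.
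\item Every set definable in an expansion of $(\R,{<},+,1)$ by $\gamma$-regular sets is $\gamma$-regular.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be the set of values of a regular set $R$. Then $[w]\in X$ if and only if $[w-v]=0$ for some $v\in R$, where the difference is taken digit by digit. So (1) follows from Lemma~\ref{zero}.

By (1), with $M\ge\gamma$, the complement of a $\gamma$-regular set is $\gamma$-regular. Unions, products, projections and permutations of coordinates commute with taking values. Finally, $\{1\}$ is $\gamma$-regular, and so are $\R_{\ge0}$ (use nonnegative digits) and the graph of addition (add digit by digit). This gives (2).
\end{proof}

\noindent For the rest of this section suppose that $\gamma+\gamma^{-1}\in\Z$. Set $t_0=1$ and $t_i=\gamma^i+\gamma^{-i}$ for $i\ge1$. These numbers are integers, and a symmetric sequence $w$ has value $\sum_{i\ge0}w_it_i$. Since $t_i\ge\gamma^i$ and $t_{i+1}\le2\gamma t_i$, successive division with remainder by $t_{m-1},\dots,t_0$ shows that, for $m\ge1$,
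\begin{equation}\label{digits}
\text{every $z\in\Z$ with $|z|\le5\gamma^m$ equals $\sum_{i=0}^{m-1}z_it_i$ for some integers $z_i$ with $|z_i|\le5\gamma$.}
\end{equation}

\begin{prop}\label{defreg}
If $\gamma+\gamma^{-1}\in\Z$ and $\alpha\in\Q(\gamma)$, then every set definable in $\mathcal R_\alpha$ is $\gamma$-regular.
\end{prop}

\begin{proof}
By \eqref{digits}, $\Z$ is the set of values of the symmetric sequences in $\W_M$, for any $M\ge5\gamma$. The graph of $x\mapsto\gamma x$ is $\gamma$-regular, as this map shifts the digits. Since $\alpha\in\Q+\Q\gamma$, multiplication by $\alpha$ is definable from addition and multiplication by $\gamma$. Now apply Proposition~\ref{closure}(2).
\end{proof}

\section{The main argument}

\subsection{One base}
Let $\gamma$ be any Pisot number. For $k\ge1$ put
\[
C_k=\Big\{\sum_{j\ge0}\varepsilon_j\gamma^{-kj}:\varepsilon_j\in\{0,1\}\Big\}.
\]
Every $y\in[0,1)$ is a finite sum of elements of $C_k$. Indeed, if $y=\sum_{j\ge1}y_j\gamma^{-kj}$ is its greedy expansion in base $\gamma^k$, then
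\begin{equation}\label{sums}
y=\sum_{1\le i\le\gamma^k}\ \sum_{j:\,y_j\ge i}\gamma^{-kj}.
\end{equation}
In particular, $C_k$ is uncountable. The next lemma is all that this section needs to know about automata.

\begin{lem}\label{pump}
Let $X\subseteq\R^d$ be $\gamma$-regular.
\begin{enumerate}
\item There are $k\ge1$ and $r>0$ such that $X$ is $\gamma^{-k}$-homogeneous on $B(0,r)$.
\item If $d=1$, then for every nonempty open interval $I\subseteq(0,1)$ there are $p\ne0$ and a nonempty open interval $J$ such that $J\cup(J+p)\subseteq I$ and $X$ has period $p$ on $J$.
\item If $d=1$ and $X\not\subseteq\Q(\gamma)$, then $X$ contains a set $c+sC_k$ with $c,s\in\R$, $s\ne0$ and $k\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $M\ge\gamma$. For a finite or infinite word $w=w_1w_2\cdots$ over $\Sigma_M^d$ write $\val w=\sum_iw_i\gamma^{-i}$. By Proposition~\ref{closure}(1), the language $L$ of infinite words $w$ with $\val w\in X$ is $\omega$-regular. Every point of $(-1,1)^d$ is of the form $\val w$. So if two finite words $u,v$ give the same quotient of $L$, then
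\begin{equation}\label{same}
\val u+\gamma^{-\ell(u)}y\in X\iff\val v+\gamma^{-\ell(v)}y\in X\qquad\text{for all }y\in(-1,1)^d.
\end{equation}

(1) Two words $0^m$ and $0^{m+k}$ with $k\ge1$ give the same quotient. Take $r=\gamma^{-m}/2$.

(2) Every point of $I$ is within $\gamma^{-n}$ of $\val u$ for some word $u$ of length $n$. Hence for large $n$ there are words $u,v$ of length $n$ that give the same quotient, while $\val u$ and $\val v$ are distinct points of $I$. By \eqref{same}, we can take $p=\val v-\val u$ and let $J$ be a small interval around $\val u$.

(3) After translating $X$ by an integer, we have $\val w\notin\Q(\gamma)$ for some $w\in L$. By Fact~\ref{buchi}(2), we can write $w=uv_1v_2\cdots$ with nonempty words $v_i$ such that $u\{v_1,v_2,\dots\}^\omega\subseteq L$. The number $y=\val{v_1v_2\cdots}$ is not in $\Q(\gamma)$, and therefore
\[
y\ne\val{v_1}+\gamma^{-\ell(v_1)}y.
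\]
Let $f=(v_1\cdots v_j)v_1$ and $g=v_1(v_1\cdots v_j)$. As $j\to\infty$, the numbers $\val f$ and $\val g$ tend to the two sides of this inequality. Fix $j$ with $\val f\ne\val g$, and let $k$ be the common length of $f$ and $g$. Since $u\{f,g\}^\omega\subseteq L$, the set $X$ contains $\val{uf^\omega}+\gamma^{-\ell(u)}(\val g-\val f)C_k$.
\end{proof}

\subsection{Subsets of $\R$}
From now on $\gamma$ and $\delta$ are Pisot numbers, $\gamma$ is irrational, and $\Q(\gamma)\cap\Q(\delta)=\Q$. We call a set \textbf{doubly regular} if it is $\gamma$-regular and $\delta$-regular. By Proposition~\ref{closure}(2), any set defined from doubly regular sets, order, addition and rational constants is doubly regular. We use this without further comment.

\begin{lem}\label{countable}
A countable doubly regular set $X\subseteq\R$ is contained in $\Q$. If it is bounded, it is finite.
\end{lem}

\begin{proof}
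Lemma~\ref{pump}(3), applied in both bases, gives $X\subseteq\Q(\gamma)\cap\Q(\delta)=\Q$. Suppose that $X$ is bounded and infinite, and let $x$ be its largest accumulation point. Then $\{x\}$ is doubly regular, so $x\in\Q$. Thus $X-x$ is a doubly regular subset of $\Q$ accumulating at $0$. By Lemma~\ref{pump}(1), it contains both $y$ and $\gamma^{-k}y$ for some $y\ne0$ and $k\ge1$. This is impossible, as $\gamma^k$ is irrational.
\end{proof}

\begin{prop}\label{unary}
Every bounded doubly regular set $X\subseteq\R$ is semilinear.
\end{prop}

\begin{proof}
We may assume that $X\subseteq(0,1)$. Let $O$ be the open set of points near which the characteristic function $1_X$ is constant. The endpoints of the components of $O$ form a bounded countable doubly regular set, which by Lemma~\ref{countable} is a finite subset of $\Q$. So it suffices to show that $O$ is dense.

Let $I\subseteq(0,1)$ be a nonempty open interval with rational endpoints. The set of all $p\in[-1,1]$ that are periods of $X$ on some nonempty open subinterval of $I$ is doubly regular. By Lemma~\ref{pump}(2), it contains arbitrarily small nonzero numbers, so by Lemma~\ref{countable} it is uncountable. Hence there is a nonempty open interval $J\subseteq I$ with rational endpoints on which $X$ has uncountably many periods. These periods form a doubly regular set, which by Lemma~\ref{pump}(3) contains some $c+sC_k$ with $s\ne0$.

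For $u\in C_k$, both $c$ and $c+su$ are periods of $X$ on $J$, so $su$ is a period of $X$ on $J+c$. Suppose that $x$ and $x+sy$ lie in $J+c$, where $y\in[0,1)$. By \eqref{sums}, we can go from $x$ to $x+sy$ in finitely many steps from $sC_k$. All steps point in the same direction, so we stay in $J+c$. Thus $x\in X$ if and only if $x+sy\in X$. It follows that $1_X$ is constant on $J+c$, and therefore on $J$. So $O$ meets $I$.
\end{proof}

\subsection{Higher dimensions}
We first select rational points, by the usual construction of definable choice \cite[Chapter 6]{vdD}.

\begin{lem}\label{choice}
For each $d$ there is a single formula that defines in $(\R,{<},+,X)$ a point $e(X)\in X\cap\Q^d$, whenever $X\subseteq\R^d$ is nonempty, bounded and doubly regular. In particular, every nonempty doubly regular set has a rational point.
\end{lem}

\begin{proof}
For $d=1$, let $e(X)$ be the midpoint of the leftmost connected component of $X$. It exists and is rational by Proposition~\ref{unary}. For $d>1$, apply $e$ to the projection of $X$ to the first coordinate, obtaining $a\in\Q$. The fibre $X_a=\{y:(a,y)\in X\}$ is doubly regular, and we set $e(X)=(a,e(X_a))$. For the last assertion, intersect with a large cube.
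\end{proof}

\begin{prop}\label{bounded}
Every bounded doubly regular set $X\subseteq\R^d$ is semilinear.
\end{prop}

\begin{proof}
We use induction on $d$, starting from Proposition~\ref{unary}. Let $d>1$.

\smallskip
\noindent\emph{Claim.} Let $x\in\Q^d$ and $r\in\Q_{>0}$. If $X$ is $\lambda$-homogeneous on $B(x,r)$ for some $\lambda\in(0,1)$, then $X\cap B(x,r)$ is semilinear and $X$ is $\frac12$-homogeneous on $B(x,r)$.

\smallskip
We may take $x=0$. Consider the cone
\[
Y=\{ty: 0<t\le1,\ y\in X,\ |y|=r\}.
\]
By induction, $X$ meets each facet of $B(0,r)$ in a semilinear set. Homogenizing the inequalities that define these sets shows that $Y$ is semilinear. Let $y$ be a rational point with $|y|=r$. By Proposition~\ref{unary}, the function $t\mapsto1_X(ty)$ is constant on some interval $(0,\varepsilon)$. By $\lambda$-homogeneity, it is then constant on $(0,1]$. Hence $Y$ and $(X\cap B(0,r))\setminus\{0\}$ have the same rational points. Their symmetric difference is doubly regular, so it is empty by Lemma~\ref{choice}. This proves the claim.

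For $r>0$ let $H_r$ be the set of $x$ such that $X$ is $\frac12$-homogeneous on $B(x,r)$. These sets grow as $r$ decreases. Their union is doubly regular, and so is $H_r$ for rational $r$. If $x\in\Q^d$, then Lemma~\ref{pump}(1) applies to $X-x$, and the claim puts $x$ in some $H_r$. So the complement of the union has no rational point, and by Lemma~\ref{choice} it is empty.

Now let $z\in\R^d$, and take a rational $r>0$ with $z\in H_r$. Applying Lemma~\ref{choice} to the intersection of $H_r$ with a small rational cube containing $z$, we find $x\in H_r\cap\Q^d$ with $|x-z|<r$. Then $B(x,r)$ is a neighborhood of $z$, and $X\cap B(x,r)$ is semilinear by the claim. By compactness, finitely many such cubes cover $X$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem B]
Apply Proposition~\ref{bounded} with $\gamma=\alpha$ and $\delta=\beta$.
\end{proof}

\subsection{Subsets of $\Z^d$}
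Assume in addition that $\gamma+\gamma^{-1}$ and $\delta+\delta^{-1}$ are integers. Then $\Z$ is doubly regular by Proposition~\ref{defreg}. Also $\log\gamma/\log\delta\notin\Q$, because a common power of $\gamma$ and $\delta$ would be rational. We begin with a large-scale version of \eqref{same}.

\begin{lem}\label{large}
Let $X\subseteq\Z^d$ be $\gamma$-regular. There are a set $A\subseteq\R^d$, a partition of $A$ into finitely many classes, and maps $\varphi_m\colon A\to\Z^d$ for $m\ge1$, such that:
\begin{enumerate}
\item every point of $\R^d$ is within distance $1$ of a point of $A$;
\item $|\varphi_m(a)-\gamma^ma|$ is bounded independently of $a$ and $m$;
\item if $a,b$ are in the same class, $z\in\Z^d$ and $|z|\le5\gamma^m$, then
\[
\varphi_m(a)+z\in X\iff\varphi_m(b)+z\in X.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $M\ge5\gamma$ and a B\"uchi automaton accepting the codes of all $w\in\W_M^d$ with $[w]\in X$. Let $A$ be the set of finite sums $a=\sum_{i\ge0}a_i\gamma^i$ with $a_i\in\Sigma_M^d$. Fix one such expression for each $a\in A$, and set $\varphi_m(a)=\sum_{i\ge0}a_it_{m+i}$. Greedy expansions give (1), and (2) holds because $\varphi_m(a)-\gamma^ma=\sum_ia_i\gamma^{-m-i}$.

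Classify $a\in A$ by the set of states from which the infinite word $(a_0,a_0)(a_1,a_1)\cdots$ is accepted. Writing $z$ as in \eqref{digits}, we see that $\varphi_m(a)+z$ is the value of the symmetric sequence with code
\[
(z_0,z_0)\cdots(z_{m-1},z_{m-1})(a_0,a_0)(a_1,a_1)\cdots.
\]
Whether this code is accepted depends only on $z_0,\dots,z_{m-1}$ and the class of $a$.
\end{proof}

\noindent The next proof follows Krebs \cite{Krebs}: a long translation supplied by one base is almost, but not exactly, undone by a long translation supplied by the other.

\begin{lem}\label{periods}
Let $X\subseteq\Z^d$ be doubly regular. There are nonzero $v_1,\dots,v_k\in\Z^d$ such that
\begin{equation}\label{local}\tag{$*$}
\begin{gathered}
\text{for all but finitely many $x\in X$, there is $j\in\{1,\dots,k\}$ such that}\\
\text{$X$ has period $v_j$ on $B(x,|v_1|+\dots+|v_k|)$.}
\end{gathered}
\end{equation}
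\end{lem}

\begin{proof}
Let Lemma~\ref{large} provide $A,\varphi_m$ for the base $\gamma$ and $A',\psi_n$ for the base $\delta$. For each $a\in A$ choose $a'\in A'$ with $|a-a'|\le1$. Let $A_1,\dots,A_k$ be the unbounded classes of $A$. By the pigeonhole principle, each $A_j$ contains distinct points $a_j,b_j$ such that $a_j',b_j'$ lie in one class of $A'$ and $|(b_j-b_j')-(a_j-a_j')|<1/k$. Choose $\lambda>1$ so close to $1$ that for all $j$
\[
0<|(b_j-a_j)-\lambda(b_j'-a_j')|<1/k\qquad\text{and}\qquad|b_j-\lambda b_j'|<2.
\]
The lower bound excludes at most one $\lambda$ for each $j$, since $a_j\ne b_j$. Put
\[
s_j=\varphi_m(b_j)-\psi_n(b_j'),\qquad v_j=s_j+\psi_n(a_j')-\varphi_m(a_j).
\]
By Fact~\ref{kronecker} and Lemma~\ref{large}(2), we can fix $m,n$ with $\delta^n/\gamma^m$ so close to $\lambda$, and $m$ so large, that for all $j$ and all $a\in A$
\[
0<|v_j|<\gamma^m/k,\qquad|s_j|\le2\gamma^m,\qquad\gamma^m\le\delta^n,\qquad|\varphi_m(a)-\gamma^ma|\le\gamma^m.
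\]

Given $x\in X$, choose $a\in A$ with $|x-\gamma^ma|\le\gamma^m$. For all but finitely many $x$, the point $a$ lies in some $A_j$. Let $y\in B(x,\gamma^m)\cap\Z^d$ and $z=y-\varphi_m(a)$. Then $|z|\le3\gamma^m$, so $|z+s_j|\le5\delta^n$ and $|z+v_j|\le5\gamma^m$. Three applications of Lemma~\ref{large}(3), in the bases $\gamma$, $\delta$ and $\gamma$, give
\begin{align*}
y=\varphi_m(a)+z\in X
&\iff\varphi_m(b_j)+z=\psi_n(b_j')+z+s_j\in X\\
&\iff\psi_n(a_j')+z+s_j=\varphi_m(a_j)+z+v_j\in X\\
&\iff\varphi_m(a)+z+v_j=y+v_j\in X.
\end{align*}
So $X$ has period $v_j$ on $B(x,\gamma^m)$, and $|v_1|+\dots+|v_k|<\gamma^m$.
\end{proof}

\noindent The periods are now removed one at a time, as in Muchnik \cite{Muchnik}.

\begin{prop}\label{integers}
Every doubly regular set $X\subseteq\Z^d$ is definable in $(\Z,{<},+)$.
\end{prop}

\begin{proof}
In this proof, definable means definable in $(\Z,{<},+)$. We use induction on $d$, the case $d=0$ being trivial. For fixed $d$ we use induction on the number $k$ in \eqref{local}. If $k=0$, then $X$ is finite. Otherwise let $v=v_k$, and consider the doubly regular sets
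\[
X^+=\{x\in X:x+v\notin X\},\qquad X^-=\{x\in X:x-v\notin X\}.
\]
If $x\in X^\pm$, then $X$ does not have period $v$ on $B(x,|v|)$. So for all but finitely many $x\in X^\pm$, the index $j$ in \eqref{local} is less than $k$, and $X^\pm$ inherits the period $v_j$ on $B(x,|v_1|+\dots+|v_{k-1}|)$. By induction on $k$, both $X^+$ and $X^-$ are definable.

Choose a coordinate in which $v$ is nonzero, and let $S$ be the set of points of $X$ for which this coordinate has absolute value at most $|v|$. It is a finite union of copies of doubly regular subsets of $\Z^{d-1}$, so it is definable by induction on $d$.

Cut each progression $x+\Z v$ into blocks of consecutive terms, with a cut after each point of $X^+$ and before each point of $X^-$. Lying in the same block is a definable relation, and each block is contained in $X$ or disjoint from $X$. A block contained in $X$ has a last point, which is in $X^+$, or has a first point, which is in $X^-$, or is a whole progression and meets $S$. Thus $X$ is the union of the blocks that meet $X^+\cup X^-\cup S$, and so it is definable.
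\end{proof}

\subsection{The general case}
It remains to see that only finitely many patterns occur in the unit cubes. As in \cite{HMS}, we distinguish the patterns by a finite set of test points. Here Lemma~\ref{choice} supplies that set directly.

\begin{proof}[Proof of Theorem A]
If $\alpha$ or $\beta$ is rational, then multiplication by it is definable in $(\R,{<},+)$, and there is nothing to prove. Otherwise $\Q(\alpha)\cap\Q(\beta)=\Q$. Let $\gamma$ and $\delta$ be given by Fact~\ref{pell} for the fields $\Q(\alpha)$ and $\Q(\beta)$. By Proposition~\ref{defreg}, both $X$ and $\Z$ are doubly regular.

For $m\in\Z^d$ let $T_m=(X-m)\cap[0,1)^d$. This set is semilinear by Proposition~\ref{bounded}. Put
\[
F=\{e(T_m\setminus T_n): m,n\in\Z^d,\ T_m\not\subseteq T_n\}.
\]
Since $e$ is given by a single formula, $F$ is doubly regular. It is bounded and countable, so Lemma~\ref{countable}, applied to its coordinate projections, shows that it is finite. By construction, distinct sets $T_m$ have distinct intersections with $F$. Hence only finitely many sets $T$ occur among the $T_m$.

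For each of them, $Z_T=\{m\in\Z^d:T_m=T\}$ is doubly regular, and so definable in $(\Z,{<},+)$ by Proposition~\ref{integers}. Therefore $X=\bigcup_T(Z_T+T)$ is definable in $(\R,{<},+,\Z)$.
\end{proof}

\section{Conclusion}

\noindent The two halves of the proof use the hypothesis on the fields in different ways. For subsets of $\Z^d$ it serves only to make the bases multiplicatively independent. For bounded sets it enters only through Lemma~\ref{countable}, and no Diophantine approximation is needed. That lemma, and Theorem~B with it, fails if both bases are allowed to be integers: the set $\Z[\frac16]\cap[0,1]$ is recognizable in the bases $6$ and $12$ (compare \cite{BBB}).

\medskip
\noindent We needed only that definable sets are regular. The converse and the comparison with Ostrowski numeration, both proved in \cite[Section 4]{HMS}, are not reproved here. Nor have we addressed the questions asked there about definability with parameters and about unbounded sets in Theorem~B.

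\end{document}
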